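\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cusp}{\mathit{cusp}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Augmentations of Legendrian surfaces without Cerf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rutherford and Sullivan showed that a Legendrian surface in a $1$-jet space has a
$\rho$-graded augmentation to $\Z/2$ exactly when it has a $\rho$-graded chain homotopy
diagram, or equivalently a $\rho$-graded Morse complex $2$-family, and that a tame at
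infinity generating family yields a $0$-graded augmentation. We give a simpler proof.
The equivalence is reduced to van Kampen's lemma for the group of unipotent matrices.
The augmentation of a generating family is read off from singular chains on superlevel
sets, with no bifurcation analysis of gradient flows and no local model for degenerate
critical points. Swallowtails are handled in both parts by one matrix identity.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Legendrian contact homology (LCH) attaches to a closed Legendrian $L$ in a $1$-jet space
a differential graded algebra (DGA) whose differential counts holomorphic disks
\cite{Che,EES}. Many computations with this DGA begin with an augmentation, that is, a
DGA map to $\Z/2$, so one would like to tell from the front of $L$ whether an
augmentation exists. One would also like to compare augmentations with generating
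families, the families of functions whose critical values trace out the front.

For knots in $J^1\R$, normal rulings answer both questions. A knot has an augmentation
precisely when it has a ruling \cite{Fu,FI,Sab}, and it has a linear at infinity
generating family precisely when it has a graded ruling \cite{ChP,FR}. Morse complex
sequences refine this comparison \cite{He,HR}. For surfaces, Rutherford and Sullivan
\cite{RS} used their cellular model of the DGA \cite{RS1,RS2} to characterize the
existence of augmentations by two combinatorial structures, \emph{chain homotopy
diagrams} (CHDs) and \emph{Morse complex $2$-families} (MC2Fs). This article gives a new
proof of their main theorem.

\subsection{Overview of results}

\begin{theorem}[{\cite[Theorem 1.1]{RS}}]\label{thm:main}
Let $L\subset J^1M$ be a closed Legendrian in the $1$-jet space of a surface, and let
$\rho$ divide its Maslov number. Each of the following implies the other two.
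\begin{enumerate}
\item There is a $\rho$-graded augmentation from the LCH DGA of $L$ to $\Z/2$.
\item There is a $\rho$-graded CHD for $L$.
\item There is a $\rho$-graded MC2F for $L$.
\end{enumerate}
They all hold with $\rho=0$ when $L$ admits a tame at infinity generating family.
\end{theorem}

The deepest step in \cite{RS} is the last assertion. There the generating family is
equipped with a generic $2$-parameter family of gradient-like vector fields. The axioms
of an MC2F are then extracted from the Cerf theory of Hatcher and Wagoner \cite{HW},
including the independence of birth-death points and the exchange and dovetail
relations. We use none of this. Over a field, the singular chain complex of a fiber,
filtered by superlevel sets, has a model spanned by the critical points. Ehresmann's
theorem transports these models, uniquely up to filtered homotopy. Since a CHD asks only
that a homotopy \emph{exist} on each $2$-cell, this uniqueness disposes of the
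$2$-cells. What is left is linear algebra at the vertices and edges.

For the equivalence of (2) and (3), \cite{RS} follows continuation maps through a
generic homotopy in one direction, and sorts handleslide arcs lexicographically in the
other. We replace both arguments by Lemma \ref{lem:disk}: the data of an MC2F extend over
a disk exactly when their boundary holonomy is chain homotopic to the identity through a
strictly triangular operator. Swallowtails are governed throughout by the identity
\eqref{eq:st}.

As in \cite{RS}, the link with holomorphic curves is the cellular computation of LCH,
stated as Theorem \ref{thm:cellular}. Beyond that we use the list of generic front
singularities and textbook Morse theory. No result of \cite{RS} is assumed. We do not
treat the monodromy obstructions that \cite{RS} develops in addition to Theorem
\ref{thm:main}.

Several ideas are borrowed. The two definitions, Proposition \ref{prop:aug}, and the
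plan of thickening the $1$-skeleton in Section \ref{sec:equiv} come from \cite{RS}; see
\cite{PR} for their use with cobordisms. Reading handleslide diagrams as pictures of
Steinberg relations goes back to \cite{HW} and to Igusa's pictures \cite{IK}, and has
been applied to Legendrians in \cite{AGI}. Filtered Morse complexes over a field were
studied by Barannikov \cite{Bar}, and families of filtered complexes by Igusa and Klein
\cite{IK,Ig}. Chekanov and Pushkar \cite{ChP} obtained rulings from the homology of
sublevel sets. In the language of sheaves, Section \ref{sec:GF} passes from the sheaf of
a generating family \cite{Sh,CS} to an augmentation. For knots, such a passage is part of
\cite{NRSSZ}. For surfaces without swallowtails, the opposite passage is made in
\cite{RS3}, and \cite{Liu} gives a Floer-theoretic comparison with sheaves in general
$1$-jet spaces. We need no sheaf theory.

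\subsection{Organization}
The implications are proved in the pattern
\[
\text{Augmentation}\overset{\S\ref{sec:CHD}}{\longleftrightarrow}\text{CHD}
\overset{\S\ref{sec:equiv}}{\longleftrightarrow}\text{MC2F},
\qquad
\text{Generating family}\overset{\S\ref{sec:GF}}{\longrightarrow}\text{CHD}.
\]
Section \ref{sec:background} fixes notation, Section \ref{sec:CHD} treats CHDs and the
swallowtail identity, and Section \ref{sec:MC2F} defines MC2Fs and proves the disk lemma.
Section \ref{sec:GF} does not depend on Sections \ref{sec:MC2F} and \ref{sec:equiv}.

\section{Background}\label{sec:background}

\subsection{Legendrian surfaces}
Let $L\subset J^1M=T^*M\times\R_z$ be a closed Legendrian surface. We take its front and
base projections to be generic, as (2) and (3) presuppose; see \cite[Section 2.2]{RS1}.
The front then has cusp edges and crossing arcs, together with isolated triple points,
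cusp-sheet intersections and swallowtails. Let $\Sigma\subset M$ be the projection of
all these, and call the projection of the cusp edges and swallowtails the
\emph{cusp locus}. The remaining singular points of $\Sigma$ are transverse
intersections of two arcs that are disjoint in the front.

Two crossing arcs end at a cusp-sheet intersection, one for each sheet of the cusp. Two
cusp edges and a crossing arc end at a swallowtail. The cusp edges bound the
\emph{swallowtail region}, over which three sheets converge, and the crossing arc cuts
this region into two corners. The swallowtail is \emph{upward} if the lower two of the
three sheets cross, and \emph{downward} if the upper two do.

Fix a Maslov potential $\mu$. It takes values in $\Z/m(L)$, where $m(L)$ is the Maslov
number, is locally constant away from cusps, and is one greater on the upper sheet of a
cusp than on the lower. Fix $\rho\mid m(L)$ and read all degrees mod $\rho$.

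The \emph{sheets} over $x\in M$ are the points of $L$ over $x$ that are not on a cusp
edge; a swallowtail point counts as a sheet. They form a basis of a $\Z/2$-vector space
$V(x)$, graded by $\mu$, and $\langle w,s\rangle$ is the coefficient of the sheet $s$ in
$w$. An endomorphism of $V(x)$ is \emph{strictly triangular} if it sends each sheet into
the span of strictly higher sheets. It is \emph{unipotent} if it has degree $0$ and
differs from $I$ by a strictly triangular map. A \emph{differential} on $V(x)$ will
always be strictly triangular, of degree $1$, and of square zero.

We number sheets $s_1,s_2,\dots$ from the top and write $E_{i,j}$ for the matrix units.
If $s_i$ is strictly higher than $s_j$ and has the same degree, then
$h_{i,j}=I+E_{i,j}$ is a \emph{handleslide map}. By Gaussian elimination, these
involutions generate the group of unipotent maps.

\subsection{Generating families}
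Let $Y\to M$ be a fiber bundle and $F:Y\to\R$ a function, with restrictions $F_x$ to the
fibers. It is a \emph{generating family} for $L$ if its fiberwise critical locus is cut
out transversally and $(x,\eta)\mapsto(x,\partial_xF,F)$ maps that locus
diffeomorphically onto $L$. Off the cusp locus, $F_x$ is a Morse function whose critical
points are the sheets over $x$. The Morse index is a $\Z$-valued Maslov potential, and it
is the one we use when $F$ is given.

The family is \emph{tame at infinity} if $Y=Y'\times\R^k$, where $Y'\to M$ has closed
fibers, and outside a compact set $F$ is a fixed nonzero linear form or a fixed
nondegenerate quadratic form on $\R^k$.

\subsection{Augmentations}
A \emph{$\rho$-graded augmentation} of a free DGA $(\A,\partial)$ over $\Z/2$ is a unital
algebra map $\epsilon:\A\to\Z/2$ that has $\epsilon\circ\partial=0$ and kills the
generators of nonzero degree mod $\rho$. Its existence is invariant under stable tame
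isomorphism. For the LCH DGA it is therefore invariant under Legendrian isotopy
\cite{Che,EES}.

\subsection{The cellular DGA}\label{sec:cellular}
A \emph{compatible decomposition} $\cE$ is a polygonal decomposition of the base
projection of $L$ whose $1$-skeleton contains $\Sigma$. We call its cells vertices, edges
and faces, and count ends, sides and corners in the domains of the characteristic maps.
Edges are oriented. Each face has marked corners $v_0,v_1$, which divide its boundary
into two paths from $v_0$ to $v_1$; one is constant if $v_0=v_1$. At a swallowtail, the
only edges are the three in $\Sigma$, oriented away from it, and the two corners of the
swallowtail region are labeled $S$ and $T$.

The sheets and their height relations are constant along a cell $e$, so we may write
$V(e)$. If $e'$ lies in the boundary of $e$ then, swallowtails aside,
\[
V(e)=V(e')\oplus V_\cusp ,
\]
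where $V_\cusp$ is spanned by the \emph{cusp pairs} $(a,b)$ of sheets that merge over
$e'$, with $a$ above $b$. Define $d_\cusp$ on $V_\cusp$ by $b\mapsto a\mapsto0$. Let
$\iota$ and $\pi$ be the inclusion of $V(e')$ and the projection onto it.

Suppose we are given a strictly triangular matrix $d_v$ for each vertex, and a matrix
$f_e$ with $f_e-I$ strictly triangular for each edge, with entries in some
$\Z/2$-algebra. On the adjacent cells put
\[
\widehat d_v=d_v\oplus d_\cusp,\qquad \widehat f_e=f_e\oplus I,
\]
with the following exceptions at a swallowtail $v$. Let $s_k,s_{k+1},s_{k+2}$ be the
converging sheets. Each of the corners $S,T$ splits as $V(v)\oplus V_\cusp$ by means of
its own cusp edge, and $D=d_v\oplus d_\cusp$ is the same matrix for both. Let $Q$ be the
transposition that identifies their sheets across the crossing edge. Put $E=E_{k+2,k}$
and
\[
\begin{array}{l|c|c|c|c}
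 &\text{cusp pair}&Q&H_T&H_S\\ \hline
\text{upward}&(s_k,s_{k+1})&(k+1\ \ k+2)&h_{k+1,k+2}&H_T+DE\\
\text{downward}&(s_{k+1},s_{k+2})&(k\ \ k+1)&h_{k,k+1}&H_T+ED
\end{array}
\]
Then $\widehat d_v$ is $d_T=H_TDH_T$ on the corner $T$ and on the crossing edge (numbered
as in $T$), and is $d_S=Qd_TQ$ on the corner $S$. If $e$ is the cusp edge bounding the
corner $X\in\{S,T\}$, then $\widehat f_e=(f_e\oplus I)H_X$ on that side of $e$.

For an edge, write $\widehat d_-$ and $\widehat d_+$ for the matrices coming from its
initial and terminal vertex. For a face $\Delta$, let $P_\Delta$ and $P'_\Delta$ be the
composites of the $\widehat f_e^{\,\pm1}$ along the two paths from $v_0$ to $v_1$, with
exponent $-1$ on edges that are run backwards.

The \emph{cellular DGA} is freely generated by one element of degree
$\mu(s)-\mu(s')+\dim e-1$ for each cell $e$ and each pair of sheets over $e$ with $s$
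strictly above $s'$. Arrange the generators of vertices, edges and faces in strictly
triangular matrices $A_v$, $B_e$, $C_\Delta$, and apply the notation above to $d_v=A_v$
and $f_e=I+B_e$. The differential is
\begin{equation}\label{eq:diff}
\partial A_v=d_v^2,\qquad
\partial B_e=\widehat d_+f_e+f_e\widehat d_-,\qquad
\partial C_\Delta=\widehat d_{v_1}C_\Delta+C_\Delta\widehat d_{v_0}+P_\Delta+P'_\Delta .
\end{equation}

\begin{theorem}[\cite{RS1,RS2}]\label{thm:cellular}
For every compatible decomposition, the cellular DGA is stable tame isomorphic to the LCH
DGA of $L$ over $\Z/2$.
\end{theorem}

\section{Augmentations and CHDs}\label{sec:CHD}

From now on, matrices have entries in $\Z/2$.

\begin{definition}\label{def:CHD}
A \emph{$\rho$-graded CHD} for $(L,\cE)$ consists of
\begin{enumerate}
\item a differential $d_v$ on $V(v)$ for each vertex;
\item a unipotent chain map $f_e:(V(e),\widehat d_-)\to(V(e),\widehat d_+)$ for each edge;
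\item a strictly triangular map $K_\Delta$ of degree $-1$ for each face, with
$\widehat d_{v_1}K_\Delta+K_\Delta\widehat d_{v_0}=P_\Delta+P'_\Delta$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:aug}
For any $\cE$, the LCH DGA has a $\rho$-graded augmentation if and only if $(L,\cE)$ has
a $\rho$-graded CHD.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:cellular} we may use the cellular DGA. An algebra map $\epsilon$ to
$\Z/2$ is an arbitrary choice of strictly triangular matrices $d_v=\epsilon(A_v)$,
$f_e-I=\epsilon(B_e)$ and $K_\Delta=\epsilon(C_\Delta)$. It is $\rho$-graded when these
have degrees $1$, $0$ and $-1$. The right sides of \eqref{eq:diff} are polynomial in the
generators, the inverses being finite geometric series. So $\epsilon\circ\partial=0$ is
exactly the system of equations in Definition \ref{def:CHD}.
\end{proof}

\begin{lemma}\label{lem:st}
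Let $d_v$ be a differential at a swallowtail. Then $H_S$ is the product of $H_T$ and one
handleslide map for each nonzero entry of $H_S-H_T$. These extra factors commute with
each other, with $H_T$, and with $Q$. Moreover,
\begin{equation}\label{eq:st}
H_S\,Q\,H_T=I+DE+ED .
\end{equation}
Consequently $d_X=H_XDH_X$ for both $X=S$ and $X=T$.
\end{lemma}

\begin{proof}
In the upward case, $DE=\sum_{i<k}D_{i,k+2}E_{i,k}$ and $ED=E_{k+2,k+1}$. This gives the
first two claims and $H_S=(I+DE)H_T$. A $2\times2$ computation gives $H_TQH_T=I+ED$.
Multiply, using $E^2=0$. In the downward case, $ED=\sum_{j>k+2}D_{k,j}E_{k+2,j}$ and
$DE=E_{k+1,k}$. Now $H_S=(I+ED)H_T$ and $H_TQH_T=I+DE$, and we multiply using $D^2=0$.
Finally, the right side of \eqref{eq:st} commutes with $D$ and $H_S^2=I$, so
$QH_TDH_TQ=H_SDH_S$.
\end{proof}

Thus $d_T$ is strictly triangular on both sides of the crossing edge, and hence over it.
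Also, given (1) and (2) of Definition \ref{def:CHD}, every $\widehat f_e$ is a unipotent
chain map.

\section{Morse complex 2-families}\label{sec:MC2F}

\subsection{Definition of MC2Fs}
Write $[d,K]=dK+Kd$.

\begin{definition}\label{def:MC2F}
A \emph{$\rho$-graded MC2F} consists of the following.
\begin{itemize}
\item Finitely many \emph{super-handleslide points} in $M\setminus\Sigma$. Each is labeled
by a pair $(u,l)$, where $s_u$ is above $s_l$ and $\mu(s_u)-\mu(s_l)=-1$.
\item An immersed compact $1$-manifold of \emph{handleslide arcs}, with two continuous
lifts to $L$ of equal degree, one strictly above the other. Where the lifts are $s_i$ and
$s_j$, with $i<j$, we speak of an \emph{$(i,j)$-arc} with handleslide map $h_{i,j}$. Away
from their endpoints, the arcs are transverse to the strata of $\Sigma$, miss the
super-handleslide points, and meet only in transverse double points off $\Sigma$.
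\item A differential over each region of the complement of $\Sigma$, the arcs and the
points.
\end{itemize}
The arcs have exactly the following endpoints.
\begin{itemize}
\item[(E1)] One $(i,j)$-arc ends wherever an $(i,m)$-arc crosses an $(m,j)$-arc.
\item[(E2)] At a $(u,l)$-point, one $(i,j)$-arc ends for each nonzero entry $(i,j)$ of
$[d,E_{u,l}]$, where $d$ is the differential of any adjacent region.
\item[(E3)] At a swallowtail $v$, let $d_v$ be the differential outside the swallowtail
region. One arc with map $H_T$ ends at $v$ in each of the two corners. In addition, one
$(i,j)$-arc ends at $v$, in either corner, for each nonzero entry $(i,j)$ of $H_S-H_T$.
\end{itemize}
The differentials of neighboring regions are related as follows.
\begin{itemize}
\item[(W1)] Across a handleslide arc, they are conjugate by its handleslide map.
\item[(W2)] Across a crossing arc, they agree when sheets are identified by continuity.
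\item[(W3)] Across a cusp edge, $d$ becomes $d\oplus d_\cusp$.
\end{itemize}
\end{definition}

This is the definition of \cite{RS}, with the endpoint axioms written in terms of
matrices. The \emph{holonomy} of a generic path in $M\setminus\Sigma$ is the composite of
the handleslide maps of the arcs it crosses. By (W1) it is a unipotent chain map.

\subsection{Extending an MC2F over a disk}
Fix $n$ totally ordered graded sheets, and let $U$ be their group of unipotent maps. For
a differential $d$, set
\[
N(d)=\{\,I+[d,K]\ :\ K\text{ strictly triangular of degree }-1\,\}.
\]
Elements of $N(d)$ commute with $d$, and $gN(d)g^{-1}=N(gdg^{-1})$ for $g\in U$.

\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item $N(d)$ is the subgroup of $U$ generated by the elements $I+[d,E_{u,l}]$, where
$u<l$ and $E_{u,l}$ has degree $-1$.
\item $U$ is presented by the handleslide maps and the Steinberg relations
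\[
h_{i,j}^2=I,\qquad
h_{i,j}h_{k,l}=h_{k,l}h_{i,j}\ \ (j\ne k,\ l\ne i),\qquad
h_{i,m}h_{m,j}=h_{m,j}h_{i,m}h_{i,j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
\[
(I+[d,K])(I+[d,K'])=I+\bigl[d,\,K+K'+K[d,K']\bigr],
\]
so $N(d)$ is a submonoid of a finite group, hence a subgroup. If $K\ne0$, take
$K'=E_{u,l}$ for a nonzero entry of $K$ with $l-u$ minimal. The product removes this entry
and otherwise changes only entries farther from the diagonal. Iterating, we reach $K=0$.

(2) This is classical; compare \cite[\S5]{Mi2}. The relations hold in $U$, so the group
$G$ that they present maps onto $U$. In $G$, the generators $h_{i,n}$ span an elementary
abelian normal subgroup. The quotient is generated by the $h_{i,j}$ with $j<n$, which
satisfy the same relations. By induction on $n$, the order of $G$ is at most $2^r$, where
$r$ is the number of generators. But $|U|=2^r$.
\end{proof}

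\begin{lemma}\label{lem:disk}
Suppose the data of an MC2F are given near the boundary of a disk in $M\setminus\Sigma$,
and that this boundary is generic. Let $g$ be its holonomy, based at a point where the
differential is $d$. The data extend over the disk if and only if $g\in N(d)$.
\end{lemma}

\begin{proof}
We first find the holonomy of small loops. Around a double point it is $I$, by the
Steinberg relations and (E1); note that $h_{i,j}$ commutes with $h_{i,m}$ and $h_{m,j}$.
At a $(u,l)$-point, let $J$ be the span of the $E_{i,j}$ with $i\le u$ and $j\ge l$. This
is an ideal in the upper triangular matrices, and $J^2=0$. The arcs in (E2) have maps in
$I+J$, so their product in any order is $I+[d',E_{u,l}]$, where $d'$ is an adjacent
differential. Conjugation by one of them changes $d'$ by an element of $J$, so it does not
change $[d',E_{u,l}]$. Hence (E2) holds for all adjacent regions once it holds for one.

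Suppose the data extend. Holonomy is invariant under homotopies that avoid double points
and super-handleslide points. So $g$ is a product of conjugates of the holonomies of small
loops, and each of these conjugates lies in $N(d)$.

Conversely, let $g\in N(d)$. We extend the data inward along concentric circles, keeping
the radius through the base point free of arcs. Each circle carries a word in the
handleslide maps whose product commutes with $d$. The differentials along the circle are
the conjugates of $d$ by the initial segments of this word.

First place super-handleslide points beside the radius, one at a time, and run their arcs
inward. Each multiplies the product of the word by some $I+[d,E_{u,l}]$. By Lemma
\ref{lem:groups}(1) we can make the product $I$. By Lemma \ref{lem:groups}(2), the word can
then be reduced to the empty word by repeatedly replacing one side of a relation with the
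other. As in van Kampen's lemma, draw the three relations as a turning point of an arc, a
double point, and a double point with an endpoint of type (E1).

Each step either inserts, at the start of the word, a subword whose product commutes with
$d$, or replaces a subword by one with the same product. So it leaves the other
differentials on the circle unchanged, and the differentials are well defined on regions.
When the word is empty, give the remaining disk the differential $d$.
\end{proof}

\section{From CHD to MC2F and back}\label{sec:equiv}

Suppose $d_v$ and $f_e$ satisfy (1) and (2) of Definition \ref{def:CHD}. Multiplying the
equation in (3) by $(P'_\Delta)^{-1}$ shows that $K_\Delta$ exists if and only if
\begin{equation}\label{eq:face}
(P'_\Delta)^{-1}P_\Delta\in N(\widehat d_{v_0}).
\end{equation}
In view of Lemma \ref{lem:disk}, it remains to compare CHDs and MC2Fs near the
$1$-skeleton.

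\begin{proposition}\label{prop:equiv}
$L$ has a $\rho$-graded MC2F if and only if it has a $\rho$-graded CHD for some $\cE$.
\end{proposition}

\begin{proof}
\emph{From a CHD.} Near a vertex $v$ that is not a swallowtail, use no arcs and give each
corner the differential $\widehat d_v$. At a swallowtail, put $d_v$ outside the swallowtail
region and $D$ just inside each cusp edge. In the corner $X$, draw one arc for each factor
of $H_X$. By Lemma \ref{lem:st}, conjugating across these arcs leads to $d_S$ and $d_T$ on
the two sides of the crossing edge, as (W2) requires.

For each edge $e$, factor $f_e$ into handleslide maps of $V(e)$, and draw the corresponding
arcs across a narrow band around $e$. Between the arcs put the successive conjugates of
$\widehat d_-$, adding $d_\cusp$ on a side where a cusp pair appears. The last conjugate is
$\widehat d_+$, so the data fit together near the $1$-skeleton. What remains of a face
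$\Delta$ is a disk with boundary holonomy $(P'_\Delta)^{-1}P_\Delta$. Fill it by
\eqref{eq:face} and Lemma \ref{lem:disk}.

\emph{From an MC2F.} Choose $\cE$ in general position. Then, apart from the endpoints (E3),
the arcs meet the $1$-skeleton only in transverse crossings with edges, and double points
and super-handleslide points lie in faces.

Let $v$ be a vertex that is not a swallowtail. By (W2) and (W3), the coefficient
$\langle ds,s'\rangle$ of two local sheets is constant on the disk, half-disk or quadrant
near $v$ where both exist. If one of them belongs to a cusp pair, this set borders the cusp
edge of that pair, and (W3) prescribes the coefficient. So the differentials near $v$ are
all of the form $d_v\oplus d_\cusp$ for a single $d_v$. Two sheets of equal height over $v$
occur in both orders nearby, so $d_v$ is strictly triangular. At a swallowtail, let $d_v$ be
the differential outside the swallowtail region.

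An arc crossing an edge $e$ has lifts that continue to both sides, so they are sheets over
$e$, one strictly above the other. Let $f_e$ be the composite of the handleslide maps met
along $e$. It is unipotent, and $f_e\oplus I$ is the holonomy along either side of $e$.

One correction is needed at a swallowtail. Let $r$ be the product of those extra factors of
$H_S$ whose arcs lie in the corner $T$. By Lemma \ref{lem:st}, the holonomy across the
corner $X$ is $rH_X$ for both values of $X$, and $r$ commutes with $Q$. We count $r$ as a
first factor of $f_e$ for the crossing edge. Now every $f_e$ is a chain map from
$\widehat d_-$ to $\widehat d_+$. The holonomy just inside the boundary of a face is
$(P'_\Delta)^{-1}P_\Delta$, up to a conjugation that moves the base point. Lemma
\ref{lem:disk} gives \eqref{eq:face}.
\end{proof}

\section{From generating family to CHD}\label{sec:GF}

Let $F$ be a tame at infinity generating family for $L$, with fibers of dimension $\nu$.
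In this section degrees are integers.

\subsection{Frames and transport}
Choose $R$ with $|z|<R$ on $L$. Let $B$ be a point, an arc, a disk, or the product of one
of these with an interval. Suppose $B$ is mapped smoothly to $M$, and pull $F$ back to $B$.
A \emph{gap} over $B$ is a smooth function $t:B\to[-R,R]$ such that $t(x)$ is a regular
value of $F_x$ for every $x$. Put
\[
C^t(B)=C_*\bigl(\{F>t\},\{F>R\};\Z/2\bigr),\qquad C(B)=C^{-R}(B),
\]
where a singular $q$-simplex has degree $\nu-q$, so that $\partial$ has degree $1$. Let
$V^t(x)$ be the span of the sheets above $t(x)$. We need two standard facts.
\begin{itemize}
\item[(M1)] For $x\in B$, the inclusion $C^t(x)\to C^t(B)$ is a quasi-isomorphism. Indeed,
$\{F>t\}$ and $\{F>R\}$ are fiber bundles over $B$, by Ehresmann's argument.
\item[(M2)] Let $t<t'$ be regular values of $F_x$. If there is no critical value between
them, then $C^t(x)/C^{t'}(x)$ is acyclic. If there is just one, attained only at
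nondegenerate critical points $s$, then their ascending disks $\delta_s$ form a basis of
the homology \cite[\S3]{Mi1}. Here $\delta_s$ is taken in a Morse chart, and $t'$ is so
close to the critical value that $\partial\delta_s$ lies above $t'$. The degree of
$\delta_s$ is $\mu(s)$.
\end{itemize}
Tameness replaces compactness in both proofs. It bounds the fiberwise gradient away from
zero at infinity, so the vector fields involved can be taken bounded, and hence complete.

A \emph{system} $\tau$ is a chain of gaps $R=t_0\ge t_1\ge\dots\ge t_r=-R$. It filters
$C(B)$ and each $V(x)$. Write $\simeq_\tau$ for filtered chain homotopy, and call a filtered
homotopy equivalence a \emph{$\tau$-equivalence}.

Over a field, a filtered chain map that is a quasi-isomorphism on every term of the
filtration is a $\tau$-equivalence. To see this, lift contractions of the graded pieces of
its cone to a filtered map $h$. The chain map $\theta=\partial h+h\partial$ is the identity
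on the graded pieces, hence invertible, and $h\theta^{-1}$ is a filtered contraction of the
cone.

\begin{definition}
Let $x$ be off the cusp locus. A \emph{frame} at $x$ is a differential $d$ on $V(x)$
together with a degree $0$ chain map $\phi:(V(x),d)\to C(x)$ that maps $V^t(x)$
quasi-isomorphically to $C^t(x)$ for every regular value $t\in[-R,R]$.
\end{definition}

If $u$ is unipotent, then $\phi u$ is again a frame, with differential $u^{-1}du$.

\begin{lemma}\label{lem:persist}
Let $x$ be off the cusp locus; it may lie on crossing arcs. There are frames at all points
near $x$, with one common differential, such that the frames at the ends of any path $B$
near $x$ are $\tau$-homotopic in $C(B)$, for every system $\tau$ over $B$.
\end{lemma}

\begin{proof}
By the Morse lemma with parameters and isotopy extension, we can trivialize $Y$ near $x$ so
that $F_y=z_s(y)+q_s$ near each critical point $s$ of $F_x$. Here $z_s$ is the height of the
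sheet, and $q_s$ is a quadratic form independent of $y$.

We build a frame at $x$ from the top down. Suppose it is defined on $V^{t'}(x)$, where $t'$
is slightly above the next critical value. For each $s$ with that value, $\partial\delta_s$
is a cycle in $C^{t'}(x)$. So $\partial\delta_s=\phi(\alpha_s)+\partial w_s$ for some cycle
$\alpha_s\in V^{t'}(x)$ and some $w_s\in C^{t'}(x)$. Put $ds=\alpha_s$ and
$\phi(s)=\delta_s+w_s$. By (M2) and the five lemma, the induction continues.

Only finitely many simplices have been used. The disks $\delta_s$ are ascending disks for
all $y$ near $x$, and the other conditions on the simplices, $F_x>t'$ and $F_x>R$, are open.
So for $y$ near $x$ the same chains define a chain map to $C(y)$, and $\phi(s)$ is still
$\delta_s$ plus a chain lying strictly above $z_s(y)$. By (M2) and the five lemma, this is a
frame at $y$. Along a path, the prism over $\phi(s)$ lies in $\{F\ge z_s\}$. So the prism
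operator is the required filtered homotopy.
\end{proof}

By (M1), a frame at a point of $B$ is a $\tau$-equivalence to $C(B)$. For two frames
$\phi,\phi'$ at points of $B$, there is thus a $\tau$-equivalence $g$ with
\[
\phi'g\simeq_\tau\phi ,
\]
unique up to $\tau$-homotopy. We call $g$ the \emph{transport} from $\phi$ to $\phi'$. By
uniqueness, transports compose, survive the deletion of gaps, and are unchanged when $B$ is
enlarged and $\tau$ extended. They are also unchanged when the gaps are replaced by
\emph{equivalent} ones, meaning that no critical value lies between the old gap and the new.
For this, interpolate linearly over $B\times[0,1]$ and apply the prism operator at the two
framed points. Any relation $\phi\alpha\simeq_\tau\phi'\alpha'$ says that
$g\alpha\simeq_\tau\alpha'$, so it has the same invariance.

If $\tau$ separates all the sheets, the graded pieces of $V$ have dimension at most one.
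Since we work over $\Z/2$, a $\tau$-equivalence between two differentials on $V$ is then
unipotent. This has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose $x\in B$ is off $\Sigma$ and $\tau$ separates all sheets over $x$. Then
every $\tau$-equivalence $\psi:(V(x),d)\to C(B)$ is $\tau$-homotopic to a frame at $x$ with
differential $d$.
\end{itemize}
Indeed, for any frame $\phi$ at $x$ we have $\psi\simeq_\tau\phi g$ with $g$ unipotent, and
$\phi g$ is a frame.

\subsection{Frames near the vertices}
Fix $\cE$ and a small disk $B_v$ around each vertex. Mark a point in each corner of $B_v$.
Here we include corners outside the projection of $L$, where $V=0$. For an edge $e$, let
$B_e$ be a band along $e$ whose four corners are the adjacent marked points. For a face
$\Delta$, let $B_\Delta$ be a disk in its interior that contains its marked points and the
adjacent sides of the bands.

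For each cell $e$, the critical values over $e$, including degenerate ones, cut $[-R,R]$
into intervals. Choose a gap in each interval and extend it over $B_e$. With $\pm R$, these
gaps form a system $\tau_e$, and we abbreviate $\simeq_{\tau_e}$ to $\simeq_e$. The
extension exists because $B_v$ is small and sheets do not cross over faces. Where both are
defined, each gap of a cell is equivalent to a gap of any adjacent cell of higher dimension.
So for a vertex, edge and face that are adjacent,
\[
\simeq_\Delta\quad\text{implies}\quad\simeq_e\quad\text{implies}\quad\simeq_v .
\]
A pair that merges in a cusp over $e$ is not separated by $\tau_e$, so $a\mapsto b$ is a
filtered contraction of $V_\cusp$. Thus, for a differential $d\oplus d_\cusp$, the maps
$\iota$ and $\pi$ are inverse $\tau_e$-equivalences.

Suppose $d_v$ is given, and each corner $c$ at $v$ has a frame $\phi_c$ with differential
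$\widehat d_v$. Let $\iota_{v,c}$ be the inclusion of $V(v)$ in $V(c)$, and let
$\iota_{e,c}$ be that of $V(e)$, for an edge $e$ bounding $c$. At a swallowtail corner $X$,
use $H_X\iota$ instead for $v$ and for the cusp edge. By Lemma \ref{lem:st} these are all
chain maps, and they are $\tau_v$- and $\tau_e$-equivalences respectively. Say that the
frames in the corners $c,c'$ on the two sides of $e$ \emph{match} if
\[
\phi_c\,\iota_{e,c}\simeq_e\phi_{c'}\,\iota_{e,c'} .
\]
Matching implies
\begin{equation}\label{eq:coarse}
\phi_c\,\iota_{v,c}\simeq_v\phi_{c'}\,\iota_{v,c'} .
\end{equation}
This follows by restriction to $V(v)$, except at the crossing edge of a swallowtail. There
$E=E_{k+2,k}$ preserves the filtration $\tau_v$, so \eqref{eq:st} gives
\[
\phi_TH_T\iota\simeq_v\phi_SQH_T\iota=\phi_SH_S(I+DE+ED)\iota\simeq_v\phi_SH_S\iota .
\]

\begin{lemma}\label{lem:vertex}
For each vertex $v$ there are a differential $d_v$ and frames in the corners at $v$, with
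differentials $\widehat d_v$, that match across every edge at $v$.
\end{lemma}

\begin{proof}
If $v$ is off the cusp locus, apply Lemma \ref{lem:persist} at $v$, shrinking $B_v$ if
necessary. So let $v$ be on the cusp locus, and call the components of
$B_v\setminus\Sigma$ \emph{sectors}. By $(*)$, a frame can be moved within its sector without
changing its differential or its homotopy class. It is therefore enough to frame each sector
and to match across the edges in $\Sigma$. Let $W\subset B_v$ be the half-disk, quadrant or
swallowtail region over which $L$ has the most sheets.

\smallskip
\noindent\textbf{Step 1:} \emph{Matching frames over $W$ with a common differential $d$.}
If $W$ contains no crossing edge, take any frame. If it contains one, apply Lemma
\ref{lem:persist} at a point of that edge. Otherwise $v$ is a cusp-sheet intersection, and
$W$ contains two crossing edges. In the numbering of the sector between them, $s_k$ crosses
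$s_{k+1}$ over the first and $s_{k+1}$ crosses $s_{k+2}$ over the second. Lemma
\ref{lem:persist} gives frames $\phi_1$ on both sides of the first edge, and $\phi_2$ on both
sides of the second. Let $g$ be the transport from $\phi_1$ to $\phi_2$ in the middle sector.
Write $g=g_2g_1$, where $g_1$ is $I$ or $h_{k+1,k+2}$ and the $(k+1,k+2)$ entry of $g_2$
vanishes. Then $g_i$ is unipotent over the $i$th edge. The frames $\phi_1g_1^{-1}$ and
$\phi_2g_2$ have the same differential and are homotopic in the middle sector, as required.

\smallskip
\noindent\textbf{Step 2:} \emph{Putting $d$ in the form $\widehat d_v$.}
The \emph{level} of a sheet over $W$ is its limiting height at $v$. Let $\gr d$ be the part
of $d$ that preserves level. Two sheets of the same level either cross over $W$ or merge
along a cusp edge $e$ ending at $v$. If they cross, $d$ has no entry between them, because it
is triangular in both orders. If $a$ and $b$ merge, the two gaps of $\tau_e$ around them
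enclose no critical value on the other side of $e$. By (M1) and (M2), the subquotient spanned
by $a$ and $b$ is acyclic, so $\langle db,a\rangle=1$.

This determines $\gr d$. Put $d'=d$, or $d'=H_TdH_T$ at a swallowtail. In either case
$\gr d'=0\oplus d_\cusp$ on $V(v)\oplus V_\cusp$. For a cusp pair $(a,b)$, define
\[
u(b)=b,\qquad u(a)=d'b,\qquad u(s)=s+\langle d's,a\rangle\,b\quad(s\ne a,b).
\]
Then $u$ has degree $0$ and $u-I$ strictly raises level. The vectors $u(a),u(b)$ span a
subcomplex, and the other $u(s)$ span the complementary subcomplex
$\{w:\langle w,a\rangle=\langle d'w,a\rangle=0\}$. If there is a second cusp pair, repeat for
it and compose. We obtain $u^{-1}d'u=d_v\oplus d_\cusp$, where $d_v$ strictly raises level and
so is a differential on $V(v)$.

Compose all the frames over $W$ with $u$, or with $H_TuH_T$ at a swallowtail. This map differs
from $I$ by one that strictly raises level, so it is unipotent everywhere over $W$. The new
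frames still match, and their differential is $\widehat d_v$.

\smallskip
\noindent\textbf{Step 3:} \emph{The sectors outside $W$.}
Let $e_*$ be the crossing edge outside $W$ if there is one. Otherwise let it be a cusp edge
bordering the sector with the fewest sheets. In both cases the sheets over $e_*$, and their
height relations, are the same as over $v$.

Travel around $v$ from $W$ to $e_*$ in both directions. Each edge $e\subset\Sigma$ met on the
way is a cusp edge, crossed from a framed corner $c$ to a corner with two fewer sheets. Apply
$(*)$ to $\phi_c\iota_{e,c}$ to get a matching frame in the new corner.

Only the matching across $e_*$ is left. Let $c,c'$ be its two sides, and choose a filtered
chain map $g$ of $V(e_*)=V(v)$ with
$\phi_{c'}\iota_{e_*,c'}\,g\simeq_{e_*}\phi_c\iota_{e_*,c}$. Applying \eqref{eq:coarse} to all
the other edges around $v$ gives $g\simeq_vI$. But $\tau_v$ and $\tau_{e_*}$ define the same
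filtration of $V(v)$, so $g\simeq_{e_*}I$.
\end{proof}

\subsection{Edges and faces}
Choose frames at every vertex as in Lemma \ref{lem:vertex}.

\begin{lemma}\label{lem:edge}
For each edge $e$ there is a unipotent chain map
$f_e:(V(e),\widehat d_-)\to(V(e),\widehat d_+)$ such that, in each adjacent face $\Delta$,
the map $\widehat f_e$ represents the $\tau_\Delta$-transport from the initial to the
terminal corner of $e$.
\end{lemma}

\begin{proof}
If $e$ is the cusp edge of a swallowtail corner $X$, replace the frame $\phi_X$ by
$\phi_XH_X$, whose differential is $D$. This accounts for the factor $H_X$ in
$\widehat f_e$. So we may assume that all the maps $\iota_{e,c}$ are plain inclusions.

Let $g$ and $g'$ be the transports in the faces $\Delta$ and $\Delta'$ on the two sides of
$e$. Each is unipotent for the order of its own face. Since the frames match at both ends
of $e$,
\begin{equation}\label{eq:sides}
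\pi g\iota\simeq_e\pi g'\iota\qquad\text{on }V(e).
\end{equation}

Suppose $e$ is not a cusp edge. Then \eqref{eq:sides} reads
$g+g'=\widehat d_+K+K\widehat d_-$, with $K$ filtered for $\tau_e$. At most one pair of
sheets is not separated by $\tau_e$, and this pair has opposite orders over $\Delta$ and
$\Delta'$. So $K=K_1+K_2$, with $K_1$ filtered for $\tau_\Delta$ and $K_2$ filtered for
$\tau_{\Delta'}$. Put
\[
f_e=g+\widehat d_+K_1+K_1\widehat d_-=g'+\widehat d_+K_2+K_2\widehat d_- .
\]
This map represents both transports. It is unipotent for both orders, hence over $e$.

Suppose $e$ is a cusp edge, with its pair $(a,b)$ over $\Delta$. Put $f_e=g'$. By
\eqref{eq:sides} and $\iota\pi\simeq_eI$ we have $g\simeq_ef_e\oplus I$, say
\[
g+(f_e\oplus I)=\widehat d_+K+K\widehat d_-\qquad\text{on }V(\Delta).
\]
The only entry of $K$ that can lie below the diagonal is $\langle Ka,b\rangle$. Both
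differentials split off $d_\cusp$, so this number is the $(a,a)$ entry of the right side.
The $(a,a)$ entry of the left side is $1+1=0$. Hence $K$ is filtered for $\tau_\Delta$, and
$\widehat f_e\simeq_\Delta g$.
\end{proof}

\begin{proposition}\label{prop:GF}
If $L$ has a tame at infinity generating family, then $(L,\cE)$ has a $0$-graded CHD.
\end{proposition}

\begin{proof}
Take $d_v$ and $f_e$ from Lemmas \ref{lem:vertex} and \ref{lem:edge}. In a face $\Delta$,
both $P_\Delta$ and $P'_\Delta$ represent the transport over $B_\Delta$ from the frame at
$v_0$ to the frame at $v_1$. So they differ by a filtered homotopy $K_\Delta$. This is upper
triangular, and its diagonal vanishes because its degree is $-1\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:aug} shows that (1) and (2) are equivalent, and that (2) does not
depend on $\cE$. Proposition \ref{prop:equiv} shows that (2) and (3) are equivalent. The last
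assertion follows from Proposition \ref{prop:GF}. Genericity costs nothing there. A small
compactly supported perturbation of $F$ makes $L$ generic and moves it by a Legendrian
isotopy, which does not affect (1).
\end{proof}

\end{document}
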